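\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{pruning}{Pruning Theorem}[section]
\newtheorem{nothingnew}[pruning]{Nothing New Lemma}
\newtheorem{omitted}[pruning]{Omitted Stage Lemma}
\newtheorem{naming}[pruning]{Naming Theorem}
\newtheorem{transcript}[pruning]{Transcript Theorem}
\newtheorem{complexity}[pruning]{Complexity Theorem}
\newtheorem{melody}[pruning]{Lost Melody Theorem}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}
\newcommand{\last}{\operatorname{last}}
\newcommand{\nxt}{\operatorname{next}}

\title{The Power of Infinite Time Turing Machines,\\ by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.} Hamkins and Lewis proved that infinite time Turing
machines decide every $\Pi^1_1$ set, semi-decide only $\Delta^1_2$ sets,
and can recognize a real which they cannot write. We prove the first
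statement with a single routine that prunes a tree in place. The other two
come from a lemma showing that every stage of a computation, through its
first loop, has a finite name. The unwritable real is then a Cantor
diagonal.
\end{quote}

\noindent How much does one need to know in order to measure the power of
an infinite time Turing machine? The theorem announced in the abstract of
Hamkins and Lewis \cite{HL}, their Corollary 2.3 and Theorem 2.5, says that
for sets of reals
$$\Pi^1_1\cup\Sigma^1_1\ \subseteq\ \text{decidable}\ \subseteq\
\text{semi-decidable}\ \subsetneq\ \Delta^1_2,$$
and that every computable function has a $\Delta^1_2$ graph. Their Lost
Melody Theorem 4.9 adds that some real $c$ is not writable, even
accidentally, although $\{c\}$ is decidable. In this paper we prove all of
this, from the definition of the machines, while writing only one program.

The usual proof of the lower bound is the count-through algorithm
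\cite{HL,Ham}. One reduces the given set to the well-orders, tests for
linearity, and then alternates between finding a least element and erasing
it, with a further routine to clean the tape at limits of limits. Koepke
and Miller \cite{KM}, working with register machines, backtrack with a
stack instead. We will strip leaves from a tree, which is the classical
test for well-foundedness. The simplification lies in removing a node
{\it before} asking whether it is a leaf. The node is put back only if a
child is found, so a search which never ends has already done the erasing.
There is then no linear order, stack or second copy of the tree, and no
separate phase for erasing or cleaning.

The upper bound is usually proved by a cofinality or L\"owenheim--Skolem
argument \cite{HL,W2}, which shows that the computation has {\it some} real
code. That argument is already short, and we claim no saving on it taken
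alone. The saving is that its replacement here gives a {\it canonical}
code, and canonical codes are the whole difficulty of the Lost Melody
Theorem. Hamkins and Lewis find theirs in G\"odel's $L$. They program a
machine to build levels of $L$, and they show that the code is unwritable
by way of the halting problem and the Recursion Theorem. One may instead
quote Kond\^o's uniformization theorem, or the related fact that the
$\Pi^1_1$ singletons appear unboundedly below the least stable ordinal (see
\cite[Section 3.1]{CSW}), but this moves the work into the quoted theorem.
Our proof uses none of these tools, nor even a universal machine.

Several of the ingredients are borrowed. Flashing flags, the use of a flag
to detect limits of limits, the criterion for a computation to repeat
forever, and the two quantifier forms which give $\Delta^1_2$ are all from
\cite{HL}. Our operation $\last_i$ is a form of the cell stabilization time
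studied by Welch \cite{W1}. Naming a position by a string of jumps to next
and previous occurrences is the idea of the turtle programs, or rankers, of
automata theory \cite{STV,WI}. The Omitted Stage Lemma resembles
condensation, with these jumps in place of Skolem functions; Friedman and
Welch \cite{FW} distinguish stages in another way, by the theories of
levels of the constructible hierarchy. What we have not found elsewhere is
the pruning routine, and the observation that the jumps alone name every
stage.

Section 1 fixes our conventions, and section 2 proves the lower bound. We
name the stages of a computation in section 3. In section 4 we use the
names to prove the upper bound and the Lost Melody Theorem.

\section{What the Machines Do}

A {\it real} is an element of $2^\omega$, and we identify the number $n$
with the real $1^n000\cdots$. A machine has input, scratch and output
tapes, one head, and an ordinary Turing program; every natural number $p$
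codes a program. It starts with a real $x$ on the input tape and zeros
elsewhere, and it takes successor steps in the ordinary way. At a limit
stage the head returns to the left end, the state becomes a special
{\it limit} state, and a cell holds $1$ exactly when it held $1$
unboundedly often before that stage. If the {\it halt} state is reached,
the real on the output tape is called $\varphi_p(x)$. Functions of several
arguments use several input tapes, which changes nothing below.

The partial functions $\varphi_p$ are the {\it computable} ones. A set is
{\it decidable} if its characteristic function is computable, and
{\it semi-decidable} if it is the domain of a computable function. A real
is {\it writable} if it is $\varphi_p(0)$ for some $p$, and
{\it accidentally writable} if it is the content of some tape at some stage
of some computation on input $0$.

From descriptive set theory we need two standard facts \cite{Mos}. First,
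the $\Pi^1_1$ relations include the arithmetic ones and well-foundedness,
and are closed under conjunction, number quantifiers and recursive
substitution. Second is Kleene's normal form: if $A$ is $\Pi^1_1$, there is
a tree $T_x\subseteq\omega^{<\omega}$, uniformly Turing computable from
$x$, such that $x\in A$ if and only if $T_x$ has no infinite branch.

\section{Deciding the $\Pi^1_1$ Sets}

To {\it flash} a cell is to write $1$ in it and then $0$.

\begin{pruning}\label{prune}
Every $\Pi^1_1$ set is decidable, and so is every $\Sigma^1_1$ set.
\end{pruning}

\begin{proof}
It is enough to decide whether $T_x$ has an infinite branch. On the scratch
tape reserve two flag cells $F$ and $G$ and, in a recursive way, one cell
for each node $t\in\omega^{<\omega}$, leaving infinitely many cells for a
work area. Let $X$ be the set of nodes whose cells currently hold $1$. In
the first $\omega$ steps write $X=T_x$, without touching the flags. At
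every limit stage, begin the following {\it round}.
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\>If $F=1$ and $G=0$, halt, and report a branch iff the root is in $X$.\\
\>Flash $G$.\\
\>For each $t$ in a fixed recursive list of $\omega^{<\omega}$:\\
\>\>flash $F$;\\
\>\>if $t\in X$, then\\
\>\>\>remove $t$, search for a child of $t$ in $X$, and put $t$ back.
\end{tabbing}
A round is an ordinary Turing computation, so it takes $\omega$ steps
unless it halts. It builds its work area anew from the left, overwriting
cells as it needs them and keeping an end marker, so whatever earlier
rounds left there has no effect.

Call a member of $X$ a {\it leaf} if it has no child in $X$, and consider a
round which gets past its first line. If $X$ has a leaf when the round
begins, then the search at the first leaf never ends. At the next limit,
$X$ has lost exactly that leaf, and $F=0$. If $X$ has no leaf, then every
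node is put back and $F$ is flashed infinitely often. At the next limit,
$X$ is unchanged, $F=1$ and $G=0$, and the machine halts.

At a limit of limit stages we have $G=1$, so the machine goes on. There $X$
consists of the nodes of $T_x$ not yet lost, since a lost node is never
written again, while the others were present at the start of every round.

Only countably many nodes can be lost, so the machine halts, and it does so
with an $X\subseteq T_x$ having no leaf. If the root is in this $X$, then
by passing repeatedly to a child in $X$ we obtain an infinite branch.
Conversely, no node on an infinite branch is ever lost, since the first to
go would still have had a child in $X$. So the report is correct.
\end{proof}

\section{Loops and Names}

We have now done all of our programming. Fix a program and an input. A
{\it fact} is a statement of one of the forms ``cell $j$ of tape $k$ holds
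$1$'', ``the head is at position $j$'' and ``the state is $q$''. Number the
facts recursively, and let the {\it snapshot} $s_\xi\subseteq\omega$ be the
set of facts which hold at stage $\xi$. It is never empty. If the machine
halts, we repeat its final snapshot at all later stages, so that $s_\xi$ is
defined for every ordinal $\xi$. For a limit $\lambda$, let $u_\lambda$ be
the set of facts which hold unboundedly often below $\lambda$. Then
\begin{itemize}
\item[(S)] $s_{\xi+1}$ is determined by $s_\xi$, and
\item[(L)] $s_\lambda$ is determined by $u_\lambda$.
\end{itemize}
To see (L), note that if $u_\lambda$ contains the halt state, then
$s_\lambda=u_\lambda$. Otherwise $s_\lambda$ consists of the facts about
cells in $u_\lambda$, together with the leftmost head position and the
limit state. Both rules are arithmetic, uniformly in the program.

A {\it loop} is a pair of limit ordinals $\alpha<\beta$ such that
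$$u_\alpha\ =\ u_\beta\ =\ \bigcup_{\alpha\le\xi<\beta}s_\xi.$$
Our first lemma is the repetition criterion of Hamkins and Lewis in this
notation.

\begin{nothingnew}\label{new}
If $(\alpha,\beta)$ is a loop, then every snapshot of the computation
appears before stage $\beta$. In particular, if the machine ever halts,
then $s_\beta$ is its final snapshot.
\end{nothingnew}

\begin{proof}
Write $\beta=\alpha+\rho$. Call a limit $\lambda\ge\alpha$ {\it familiar}
if $u_\lambda=u_\alpha$ and every snapshot appearing in $[\alpha,\lambda)$
appears in $[\alpha,\beta)$. Certainly $\alpha$ is familiar. If $\lambda$
is familiar, then (S) and (L) give $s_{\lambda+\xi}=s_{\alpha+\xi}$ by
induction on $\xi$, and so $\lambda+\rho$ is familiar. A limit $\lambda$ of
familiar ordinals inherits the condition on snapshots, which implies
$u_\lambda\subseteq u_\alpha$. Also $u_\alpha\subseteq u_\lambda$, since
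each fact in $u_\alpha$ holds unboundedly often below each familiar
ordinal. Thus $\alpha+\rho\cdot\eta$ is familiar for every $\eta$.
\end{proof}

Given an ordinal $\theta$ and a fact $i$, define two {\it moves} on the
stages $\xi\le\theta$:
\begin{align*}
\last_i(\xi)&=\sup\{\,\eta\mid \eta<\xi\text{ and }i\in s_\eta\,\},\\
\nxt_i(\xi)&=\min\{\,\eta\mid \xi<\eta\le\theta\text{ and }i\in s_\eta\,\}.
\end{align*}
In both cases the value is $0$ if the set is empty. The next lemma says
that the moves can miss a stage only because of a loop.

\begin{omitted}\label{omit}
Suppose that $H\subsetneq[0,\theta]$ contains $\theta$ and is closed under
all the moves. Let $\delta$ be the least stage not in $H$, and let
$\varepsilon$ be the least member of $H$ above $\delta$. Then
$(\delta,\varepsilon)$ is a loop.
\end{omitted}

\begin{proof}
We have $0=\nxt_i(\theta)\in H$. For $\xi<\theta$ we have
$\xi+1=\nxt_i(\xi)$, where $i$ is any fact in $s_{\xi+1}$. So $\delta$ is a
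limit ordinal.

Suppose that $i$ belongs to $u_\delta$ or holds somewhere in
$[\delta,\varepsilon)$. Then $\last_i(\varepsilon)$ is a member of $H$
lying in $[\delta,\varepsilon]$, and so it equals $\varepsilon$. This means
that $\varepsilon$ is a limit and $i\in u_\varepsilon$. There is such an
$i$, as $s_\delta$ is not empty. Hence $\varepsilon$ is a limit and
$$u_\delta\ \subseteq\ u_\varepsilon\ =\
\bigcup_{\delta\le\xi<\varepsilon}s_\xi.$$
Finally, let $i\in u_\varepsilon$. For any $\xi<\delta$, the next stage
after $\xi$ at which $i$ holds is a member of $H$ below $\varepsilon$, and
therefore below $\delta$. So $i\in u_\delta$.
\end{proof}

We use this lemma twice, once to find a loop and once to name the stages.

\begin{naming}\label{name}
Every computation has a loop. If $\beta$ is the least stage at which a loop
ends, then exactly one loop $(\alpha,\beta)$ ends there. With
$\theta=\beta$, every stage $\xi\le\beta$ can be reached from $\alpha$ or
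$\beta$ in finitely many moves. In particular, $\beta$ is countable.
\end{naming}

\begin{proof}
First take $\theta=\omega_1$. Only countably many stages can be reached
from $\omega_1$ in finitely many moves, so some stage is omitted, and Lemma
\ref{omit} gives a loop.

Let $\beta$ be the least stage at which a loop ends. If $(\alpha,\beta)$
and $(\alpha',\beta)$ were loops with $\alpha<\alpha'$, then
$$u_\alpha=u_\beta=u_{\alpha'}\ \subseteq\
\bigcup_{\alpha\le\xi<\alpha'}s_\xi\ \subseteq\ u_\alpha,$$
and $(\alpha,\alpha')$ would be a loop ending earlier. So $(\alpha,\beta)$
is the only loop in $[0,\beta]$.

Now take $\theta=\beta$, and let $H$ be the closure of $\{\alpha,\beta\}$
under the moves. If $H$ omitted a stage, then by Lemma \ref{omit} the least
such stage would begin a loop in $[0,\beta]$. It would therefore be
$\alpha$, which is in $H$.
\end{proof}

\section{Transcripts and the Lost Melody}

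A {\it name} is a finite string consisting of one of the letters $a$ and
$b$ followed by zero or more of the symbols $\last_i$ and $\nxt_i$. In a
given computation, with $\alpha$ and $\beta=\theta$ as in Theorem
\ref{name}, each name $w$ denotes a stage $|w|\le\beta$: we start from
$|a|=\alpha$ or $|b|=\beta$ and make the indicated moves. The
{\it transcript} of the computation consists of the relation $\preceq$ on
names and the labels $S_w\subseteq\omega$ given by
$$v\preceq w\iff|v|\le|w|,\qquad\qquad S_w=s_{|w|}.$$
We regard it as a real, by recursively assigning one digit to each
statement ``$v\preceq w$'' and each statement ``$i\in S_w$'', with no
digits left over. Every computation has exactly one transcript.

\begin{transcript}\label{trans}
The relation $R(p,x,z)$, ``$z$ is the transcript of program $p$ on input
$x$'', is $\Pi^1_1$.
\end{transcript}

\begin{proof}
Any real $z$ codes some relation $\preceq$ and some labels $S_w$. We claim
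that $R(p,x,z)$ is equivalent to the following conditions.
\begin{enumerate}
\item The relation $\preceq$ is a linear preorder of the names, and
equivalent names have the same label. Call the equivalence classes
{\it positions}.
\item The positions are well-ordered.
\item The first label is the starting snapshot of $p$ on $x$, and the later
labels follow the rules (S) and (L) for $p$.
\item The position of $b$ is last, and the positions of $a$ and $b$ form
the one and only loop.
\item For each name $w$ and each move symbol $m$, the move $m$ takes the
position of $w$ to the position of $wm$.
\end{enumerate}
In conditions 3 to 5, limits, loops and moves are calculated in the labeled
order itself, with its first and last positions as $0$ and $\theta$. These
conditions and the first quantify only over names and facts, so they are
arithmetic. The second is $\Pi^1_1$.

The transcript satisfies all five, since by Theorem \ref{name} its
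positions correspond to all the stages up to and including $\beta$.
Conversely, suppose that $z$ satisfies them. By 1 and 2 we may identify the
positions with an initial segment of the ordinals. By 3 and transfinite
induction, the label at $\xi$ is the true snapshot $s_\xi$. By 4, the names
$a$ and $b$ then sit at $\alpha$ and $\beta$. By 5 and induction on length,
every name $w$ sits at $|w|$. So $z$ is the transcript.
\end{proof}

The two remaining theorems of Hamkins and Lewis now follow quickly.

\begin{complexity}
Every computable function has a $\Delta^1_2$ graph. The semi-decidable
sets, which include the decidable sets, form a proper subclass of
$\Delta^1_2$.
\end{complexity}

\begin{proof}
Let $O(z,y)$ be the arithmetic statement that the label $S_b$ coded by $z$
shows the halt state and has $y$ on the output tape. By Lemma \ref{new},
and because there is exactly one transcript,
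\begin{align*}
\varphi_p(x)=y&\iff\exists z\,[\,R(p,x,z)\wedge O(z,y)\,]\\
&\iff\forall z\,[\,R(p,x,z)\rightarrow O(z,y)\,].
\end{align*}
The first form is $\Sigma^1_2$ and the second is $\Pi^1_2$. Dropping the
clause about $y$ shows that ``$p$ halts on $x$'' is a $\Delta^1_2$ relation
of $p$ and $x$. So every semi-decidable set is $\Delta^1_2$. A decidable
set is semi-decidable, since a machine can idle forever in place of
answering No. Lastly, $\{\,p\mid p\text{ does not halt on }p\,\}$ is
$\Delta^1_2$, and for each $p$ it differs at $p$ from the domain of
$\varphi_p$.
\end{proof}

Between them, the transcripts list every real which ever appears on a tape
on input $0$. To obtain a lost melody, we write them all down and
diagonalize against that list.

\begin{melody}
There is a real $c$ which is not writable, or even accidentally writable,
such that $\{c\}$ is $\Pi^1_1$ and hence decidable. The constant function
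with value $c$ has a decidable graph and is not computable.
\end{melody}

\begin{proof}
Let $z_p$ be the transcript of program $p$ on input $0$. List recursively
all triples $(p,w,k)$ consisting of a program, a name and one of the three
tapes. If the $n^{\rm th}$ triple is $(p,w,k)$, let $r_n$ be the content of
tape $k$ according to the label $S_w$ in $z_p$. By Lemma \ref{new} and
Theorem \ref{name}, every accidentally writable real is one of the $r_n$.
Using a recursive pairing bijection, define
$$c(2\langle p,j\rangle)=z_p(j),\qquad\qquad c(2n+1)=1-r_n(2n+1).$$
Then $c$ differs from every $r_n$, so it is not accidentally writable.

The digit $r_n(2n+1)$ is one of the digits of a transcript, so it is
recorded in $c$ at an even place $e(n)$, where $e$ is recursive. Thus $y=c$
if and only if
$$\forall p\ R\bigl(p,\,0,\,j\mapsto y(2\langle p,j\rangle)\bigr)
\quad\text{and}\quad\forall n\ \ y(2n+1)\ne y(e(n)),$$
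for the first clause fixes the even digits of $y$, and the second then
fixes the odd ones. By Theorem \ref{trans} this condition is $\Pi^1_1$. By
Theorem \ref{prune}, therefore, $\{c\}$ is decidable, and so is the graph
$\{\,(x,y)\mid y=c\,\}$. A program computing the function with this graph
would write $c$ on input $0$, so there is no such program.
\end{proof}

\end{document}
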